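# The complexity of weak relevant logics: a trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak relevant logics are known to be decidable, but their exact complexity has remained undetermined, even for the basic logic **B**. We determine it for all extensions of **B** by any combination of excluded middle, contraposition, reductio, pseudo-modus ponens, assertion, contraction and conjunctive syllogism. Each of these logics is complete for coNP, PSPACE or EXPTIME, and the case can be read off its axioms. In particular, **B** and **DW** have countermodels of polynomial size and are coNP-complete, whereas Brady's **DJ** and Routley's **DK** are EXPTIME-complete.

**MSC class:** 03B47; 03B25; 03D15; 68Q17

## 1 Introduction

In 1972, Richard Routley and Robert Meyer identified the positive logic $\mathbf B^+$ as the logic of their ternary frames [18]. Its expansion **B** with De Morgan negation plays, among relevant logics, the role that **K** plays among modal logics. In 1984, Alasdair Urquhart showed that the strong systems **T**, **E** and **R** are undecidable [26]. Søren Knudstorp has since proved that three axioms over $\mathbf B^+$ suffice for undecidability: prefixing, suffixing and conjunctive syllogism [9].

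The usual systems without the prefixing and suffixing axioms behave better, and decision procedures for them go back to the 1970s [6, 20, 2]. They include **DW**, Routley's **DK** [17], Brady's **DJ** [3] and the dialectical logic **DL**. Interest in the last three comes largely from their use as bases for naive set theory.

Much less is known about the cost of deciding these logics. Luca Viganò proved that $\mathbf B^+$ is decidable in space $O(n\log n)$ [28]. To our knowledge, the exact complexity of theoremhood was not known for $\mathbf B^+$, **B**, **DW**, **DJ**, **DK** or **DL**.

We settle this question for all 128 sets of the seven axioms named in the abstract (Theorem 7.1):

| Axioms added to **B** | Theoremhood | Examples |
|---|---|---|
| at most excluded middle and contraposition | coNP-complete | **B**, **DW** |
| conjunctive syllogism, or contraction together with contraposition or assertion (plus any others) | EXPTIME-complete | **DJ**, **DK**, **DL** |
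| every other combination | PSPACE-complete | **B** with reductio, with assertion, or with contraction |

The analogy with **K** would suggest PSPACE-completeness for **B**. However, in a refutation of $A\to B$, the formulas required to be true at a point come from one side of the implication, and those required to be false come from the other. This keeps the number of points polynomial. At the other end, conjunctive syllogism makes a binary relation dense, and repeated insertion of midpoints can simulate an alternating machine.

Section 2 fixes the logics and their semantics. Section 3 constructs the small countermodels. Section 4 obtains the EXPTIME and PSPACE upper bounds by deleting rows from non-deterministic truth-tables. Sections 5 and 6 prove the matching lower bounds, and Section 7 assembles the classification. Sections 8 and 9 discuss earlier work and further questions.

## 2 Preliminaries: logics, frames and models

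Formulas are built from variables with $\neg,\land,\lor,\to$. The *degree* of a formula is its nesting depth of $\to$. We identify a logic with its set of theorems. Reductions are polynomial-time many-one reductions.

**Definition 2.1 (The logics).** The axioms of **B** are
$$A\to A,\quad A\land B\to A,\quad A\land B\to B,\quad A\to A\lor B,\quad B\to A\lor B,\quad \neg\neg A\to A,$$
$$(A\to B)\land(A\to C)\to(A\to B\land C),\qquad (A\to C)\land(B\to C)\to(A\lor B\to C),$$
$$A\land(B\lor C)\to(A\land B)\lor(A\land C).$$
Its rules are modus ponens, adjunction, $A\to\neg B\,/\,B\to\neg A$, and $A\to B,\ C\to D\,/\,(B\to C)\to(A\to D)$. For a set $S$ of schemes from the following table, $\mathbf B[S]$ is obtained by adding $S$ to the axioms.

| Name | Scheme | Postulate |
|---|---|---|
| EM, excluded middle | $A\lor\neg A$ | $a\in O\Rightarrow a^*\le a$ |
| CP, contraposition | $(A\to\neg B)\to(B\to\neg A)$ | $Rabc\Rightarrow Rac^*b^*$ |
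| RD, reductio | $(A\to\neg A)\to\neg A$ | $Raa^*a$ |
| PM, pseudo-modus ponens | $A\land(A\to B)\to B$ | $Raaa$ |
| AS, assertion | $A\to((A\to B)\to B)$ | $Rabc\Rightarrow Rbac$ |
| W, contraction | $(A\to(A\to B))\to(A\to B)$ | $Rabc\Rightarrow\exists x\,(Rabx\ \&\ Rxbc)$ |
| CS, conjunctive syllogism | $(A\to B)\land(B\to C)\to(A\to C)$ | $Rabc\Rightarrow\exists x\,(Rabx\ \&\ Raxc)$ |

Thus $\mathbf{DW}=\mathbf B[\mathrm{CP}]$, $\mathbf{DJ}=\mathbf B[\mathrm{CP,CS}]$, $\mathbf{DK}=\mathbf B[\mathrm{CP,CS,EM}]$ and $\mathbf{DL}=\mathbf B[\mathrm{CP,CS,EM,RD}]$. Every $\mathbf B[S]$ is contained in **R**.

**Definition 2.2 (Frames and models).** An *$S$-frame* is a tuple $(K,\le,{}^*,O,R)$ satisfying the postulates of $S$, where $\le$ is a preorder on $K$, $^*$ is an order-reversing involution, $O$ is a non-empty upset, and $R\subseteq K^3$ satisfies:

- $a\le b$ iff $Roab$ for some $o\in O$;
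- if $Ra'b'c'$, $a\le a'$, $b\le b'$ and $c'\le c$, then $Rabc$.

An *$S$-model* also assigns an upset to each variable. The connectives $\land,\lor$ are evaluated pointwise, and
$$a\models\neg A\iff a^*\not\models A,\qquad a\models A\to B\iff\forall b,c\ (Rabc\ \&\ b\models A\Rightarrow c\models B).$$
The model *refutes* a formula if the formula is false at some point of $O$.

Truth is preserved upwards along $\le$. Hence a model refutes $A\to B$ iff some point makes $A$ true and $B$ false. We use two standard results.

**Theorem 2.3 ([20, Ch. 4]).** *A formula belongs to $\mathbf B[S]$ iff no $S$-model refutes it.*

**Theorem 2.4 ([13, 19]).** *Every negation-free theorem of $\mathbf R$ is a theorem of the positive system $\mathbf R^+$. In particular:*

*(a) it is intuitionistically valid;*

*(b) it is true at $0$, under every valuation, in every structure $(K,\cdot,0)$ where $\cdot:K^2\to\mathcal P(K)$ is commutative and associative, $0\cdot a=\{a\}$ and $a\in a\cdot a$. Here $Rabc$ means $c\in a\cdot b$.*

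**Lemma 2.5.** *A frame for W is a frame for PM. A frame for W and AS is a frame for CS.*

*Proof.* Choose $o\in O$ with $Roaa$. W gives $Roax$ and $Rxaa$, so $a\le x$ and $Raaa$. For the second claim, $Rabc$ gives $Rbac$, then $Rbax$ and $Rxac$ for some $x$, and finally $Rabx$ and $Raxc$. ∎

**Lemma 2.6 (Monotone closure).** *Let $K,\le,{}^*,O$ be as in Definition 2.2, and let $Q\subseteq K^3$ satisfy the postulates of $S$. Suppose that $Qoab$ and $o\in O$ imply $a\le b$, and that for every $a$ there is $o\in O$ with $Qoaa$. Put $Rabc$ iff $Qa'b'c'$ for some $a'\ge a$, $b'\ge b$ and $c'\le c$. Then $(K,\le,{}^*,O,R)$ is an $S$-frame.*

*Proof.* Monotonicity is clear. If $Roab$ with $o\in O$ comes from $Qo'a'b'$, then $o'\in O$, so $a\le a'\le b'\le b$. Conversely, $a\le b$ and $Qoaa$ give $Roab$. The postulates EM, RD and PM persist because $Q\subseteq R$. For the other four, apply the postulate to $Qa'b'c'$ and use monotonicity, keeping the same witness $x$ for W and CS. ∎

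## 3 Polynomial countermodels for B and DW

Throughout this section, $S\subseteq\{\mathrm{EM,CP}\}$, $\varphi$ has length $n$, and $\mathcal M$ is an $S$-model in which $\varphi$ is false at $\omega\in O$.

We build a small model $\mathcal M'$. Its points are created in pairs $a,a^*$, with *images* $\bar a,\bar a^*$ in $\mathcal M$. Each point satisfies the same variables as its image. We say that $a$ *keeps $A$ true* if $\bar a\models A$ implies $a\models A$, and *keeps $A$ false* if $\bar a\not\models A$ implies $a\not\models A$.

For a list $\Gamma$ of formulas, let $w(\Gamma)$ be its number of occurrences of $\to$. Let $\Gamma^+$ and $\Gamma^-$ list the outermost occurrences of implications in $\Gamma$ that lie under an even and an odd number of negations, respectively. Then $w(\Gamma^+)+w(\Gamma^-)=w(\Gamma)$.

**Definition 3.1 (Selection of points).** We define two procedures.

$\mathrm{Visit}(a,\Gamma,\Delta)$ runs $\mathrm{Expand}(a,\Gamma^+,\Delta^+)$ and $\mathrm{Expand}(a^*,\Delta^-,\Gamma^-)$.

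$\mathrm{Expand}(a,P,N)$ performs the following *step* for each entry $C\to D$ of $N$ that is false at $\bar a$.

1. Create new points $b,b^*,c,c^*$, with images such that $R\bar a\bar b\bar c$, $\bar b\models C$ and $\bar c\not\models D$.
2. Record the triple $(a,b,c)$. If $\mathrm{CP}\in S$, also record $(a,c^*,b^*)$.
3. Run $\mathrm{Visit}(b,[C],P_1)$ and $\mathrm{Visit}(c,P_2,[D])$. Here each entry $E\to F$ of $P$ contributes $E,\neg F$ to $P_1$ and $F,\neg E$ to $P_2$.

**Lemma 3.2.** *Counting recursive calls, $\mathrm{Visit}(a,\Gamma,\Delta)$ performs at most $2w(\Gamma)w(\Delta)+w(\Gamma)+w(\Delta)$ steps, and $\mathrm{Expand}(a,P,N)$ performs at most $(2w(P)+1)\,w(N)$ steps.*

*Proof.* Use induction on the total weight of the two lists, which decreases in each call made by Expand. Put $p=w(P)$, so that $w(P_1),w(P_2)\le p$. An entry $C\to D$ accounts for at most
$$1+\big(2p\,w(C)+w(C)+p\big)+\big(2p\,w(D)+w(D)+p\big)=(2p+1)\,w(C\to D)$$
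steps. This proves the bound for Expand. Visit therefore performs at most $(2w(\Gamma^+)+1)w(\Delta^+)+(2w(\Delta^-)+1)w(\Gamma^-)$ steps, which is within its bound. ∎

Let $I$ list the implications that are subformulas of $\varphi$. We begin with a set of *core* points. Create $o,o^*$ with $\bar o=\omega$, and put $o^*\le o$ if $\mathrm{EM}\in S$. For each member of $I$ false at $\omega$, carry out items 1 and 2 of a step with $a=o$, and put $b\le c$ and $c^*\le b^*$. This completes the core.

Next run $\mathrm{Expand}(a,I,I)$ for every core point $a\ne o$. Finally, add a point $e=e^*$, without an image and satisfying no variable, and record $(e,y,y)$ for every point $y$.

The order consists of equality and the pairs just declared. Put $O'=\{o,e\}$, and let $R'$ be the monotone closure of the recorded triples. The map $a\mapsto\bar a$ preserves $\le$, so variables denote upsets. By Lemma 2.6 we obtain an $S$-model $\mathcal M'$.

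**Lemma 3.3.** *The following hold in $\mathcal M'$.*

*(a) For each call $\mathrm{Visit}(a,\Gamma,\Delta)$, the point $a$ keeps the members of $\Gamma$ true and those of $\Delta$ false.*

*(b) For each call $\mathrm{Expand}(a,P,N)$, the point $a$ keeps the members of $N$ false. Moreover, if $E\to F\in P$ is true at $\bar a$, the call records $(a,y,z)$, and $y\models E$, then $z\models F$.*

*(c) Each core point agrees with its image on all subformulas of $\varphi$.*

*Proof.* We prove (a) and (b) by induction from the innermost calls outwards.

For (b), part (a) for the subcalls gives $b\models C$ and $c\not\models D$, so $a\not\models C\to D$. Now suppose $\bar a\models E\to F$. Since $E\in P_1$ and $F\in P_2$,
$$b\models E\ \Rightarrow\ \bar b\models E\ \Rightarrow\ \bar c\models F\ \Rightarrow\ c\models F.$$
If $\mathrm{CP}\in S$, then $R\bar a\bar c^*\bar b^*$. Since $\neg E\in P_2$ and $\neg F\in P_1$,
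$$c^*\models E\ \Rightarrow\ \bar c^*\models E\ \Rightarrow\ \bar b^*\models F\ \Rightarrow\ b^*\models F.$$

For (a), the points $a,a^*$ lie outside the core. Each is comparable only with itself and is expanded exactly once. So the triples of $R'$ beginning with it are exactly those recorded by that call. By (b), $a$ keeps $\Gamma^+$ true and $\Delta^+$ false, while $a^*$ keeps $\Delta^-$ true and $\Gamma^-$ false. Induction on the connectives $\neg,\land,\lor$ outside the implications gives (a).

For (c), use induction on the subformula. Only the case $E\to F$ needs an argument. If it is false at $\bar a$, it is false at $a$: use (b) when $a\ne o$, and the induction hypothesis when $a=o$.

Suppose it is true at $\bar a$, and let $R'ayz$ with $y\models E$. This triple comes from a recorded triple beginning with a core point $a'\ge a$, and $E\to F$ is true at the image of $a'$. If $a'\ne o$, that triple is $(a',y,z)$ and (b) gives $z\models F$. If $a'=o$, then $y,z$ are core points with $R\omega\bar y\bar z$, and the induction hypothesis gives $z\models F$. ∎

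**Theorem 3.4.** *If $S\subseteq\{\mathrm{EM,CP}\}$, every non-theorem of $\mathbf B[S]$ of length $n$ is refuted in an $S$-model with $O(n^5)$ points. Moreover, $\mathbf B[S]$ is coNP-complete.*

*Proof.* By Lemma 3.3(c), $o\not\models\varphi$. There are $O(n)$ core points and $w(I)\le n^2$, so Lemma 3.2 gives the size bound. Such a model can be guessed and checked in polynomial time.

For hardness, let $\delta$ be a DNF in $z_1,\dots,z_m$. Obtain $\hat\delta$ by replacing the literals $z_i,\neg z_i$ with variables $p_i^1,p_i^0$. Consider $\bigwedge_i(p_i^0\lor p_i^1)\to\hat\delta$. If $\delta$ is a tautology, every point satisfying the antecedent satisfies $\hat\delta$. Otherwise a one-point model refutes the formula. ∎

The reduction uses no negation, so the negation-free fragment $\mathbf B^+$ of **B** is also coNP-complete.

## 4 Non-deterministic truth-tables for B[S]

### 4.1 Rows, tables and exponential time

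Fix $\varphi$ of length $n$. Let $\Lambda_k$ be the set of its subformulas of degree less than $k$, and put $d=\deg\varphi+1$. Thus $\Lambda_0=\emptyset$, and $\Lambda_d$ contains all subformulas. Let $\mathsf t$ be a new symbol, used to indicate membership in $O$.

**Definition 4.1 (Rows).** A *row of level $k\le d$* is a triple $a=(k,T,T')$ with $T,T'\subseteq\Lambda_k\cup\{\mathsf t\}$. Both sets must respect the classical tables of $\land$ and $\lor$, and for $\neg A\in\Lambda_k$ we require
$$\neg A\in T\iff A\notin T',\qquad \neg A\in T'\iff A\notin T.$$
Write $A\in a$ for $A\in T$, and put $a^*=(k,T',T)$. The row is *regular* if $\mathsf t\in a$. For rows of the same level, put $(k,T,T')\le(k,U,U')$ iff $T\subseteq U$ and $U'\subseteq T'$. Rows of different levels are incomparable.

A row is thus a line of a four-valued truth-table in which an implication may take any value.

**Definition 4.2 (Tables).** A triple $(a,b,c)$ of rows, with $a$ of level $k$, is *compatible* if:

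- (C1) $b$ and $c$ have level at least $k-1$;
- (C2) $A\to B\in a$ and $A\in b$ imply $B\in c$;
- (C3) if $a$ is regular, then $b\le c$.

An *$S$-table* consists of a set $K$ of rows closed under $^*$ and a set $Q\subseteq K^3$ of compatible triples such that:

- (T1) if $a\in K$ has level $k$ and $A\to B\in\Lambda_k$ is not in $a$, then some $(a,b,c)\in Q$ has $A\in b$ and $B\notin c$;
- (T2) for each $a\in K$ there is a regular $o$ with $(o,a,a)\in Q$;
- (T3) the postulates of $S$ hold for $Q$, with $O$ the set of regular rows in $K$.

The table *refutes* $\varphi$ if it has a regular row of level $d$ not containing $\varphi$.

**Lemma 4.3.** *If an $S$-table refutes $\varphi$, then $\varphi\notin\mathbf B[S]$.*

*Proof.* By Lemma 2.6, the monotone closure $R$ of $Q$ gives an $S$-frame. Its triples are still compatible. Make $p$ true at $a$ iff $p\in a$. By induction on $A$, we have $a\models A$ iff $A\in a$ whenever $a$ has level $k$ and $A\in\Lambda_k$. For an implication, both immediate subformulas lie in $\Lambda_{k-1}$, so (C1) allows us to use the induction hypothesis. The two directions then follow from (C2) and (T1). ∎

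**Theorem 4.4.** *Every $\mathbf B[S]$ is decidable in time $2^{O(n)}$.*

*Proof.* Suppose an $S$-model refutes $\varphi$. Send each point $\alpha$ to the row of level $d$ that lists the formulas true at $\alpha$ and at $\alpha^*$, counting $\mathsf t$ as true exactly on $O$. This map preserves $\le$ and $^*$. The images of the points and of $R$ form an $S$-table refuting $\varphi$. Condition (T3) holds because no postulate has more than one atomic premise.

To search for such a table, start with all $2^{O(n)}$ rows of level $d$ and all compatible triples of them. Repeatedly delete rows whose star is missing, triples containing a deleted row, and rows or triples for which a requirement in (T1)–(T3) fails. No member of an $S$-table consisting of level-$d$ rows is ever deleted, and what remains is an $S$-table. By Lemma 4.3, it refutes $\varphi$ iff $\varphi\notin\mathbf B[S]$. ∎

### 4.2 Computing the rows in polynomial space

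In this subsection we assume:

$(\dagger)$ $\mathrm{CS}\notin S$, and if $\mathrm W\in S$ then $\mathrm{CP},\mathrm{AS}\notin S$.

By Lemma 2.5 we may also assume that $\mathrm{PM}\in S$ whenever $\mathrm W\in S$.

The *orbit* of a triple is its closure under $(a,b,c)\mapsto(a,c^*,b^*)$ if $\mathrm{CP}\in S$, and under $(a,b,c)\mapsto(b,a,c)$ if $\mathrm{AS}\in S$. A triple is *admissible* if all members of its orbit are compatible.

A row $(k,T,T')$ is *plain* if $\mathsf t\notin T\cup T'$, and *marked* if $\mathsf t\in T\setminus T'$. From now on we use only plain rows, marked rows and their stars. Define a rank with $\rho(a^*)=\rho(a)$ by
$$\rho(k,T,T')=(2n+2)k+\begin{cases}|T\cap\Lambda_k|+|\Lambda_k\setminus T'|&\text{for marked rows,}\\ 2n+1&\text{for plain rows.}\end{cases}$$
Rank increases with level. Within a level, it increases strictly along the strict order on marked rows, and it is largest on plain rows.

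**Definition 4.5 (Good triples and rows).** If $\mathrm W\notin S$, a triple is *good* iff it is admissible. If $\mathrm W\in S$, a triple $(a,b,c)$ with $a$ of level $k$ is *good* in the following cases:

- $k=0$, the row $a$ is plain, and the triple is compatible;
- $k>0$, and there are good plain rows $c_1,c_2,\dots$ of level $k-1$ such that, with $c_0=c$, every $(a,b,c_i)$ is compatible and every $(c_{i+1},b,c_i)$ is good.

A row $a$ of level $k$ is *good* if each $e\in\{a,a^*\}$ satisfies the following.

- (G1) For each $A\to B\in\Lambda_k$ not in $e$, there are good plain rows $b,c$ of level $k-1$ with $A\in b$, $B\notin c$ and $(e,b,c)$ good.
- (G2) Some $(o,e,e)$ with $o$ marked is admissible, where either $o\in\{a,a^*\}$, or $\rho(o)<\rho(a)$ and $o$ is good.
- (G3) If $\mathrm{EM}\in S$ and $e$ is marked, then $e^*\le e$. If $\mathrm{PM}\in S$, then $(e,e,e)$ is admissible. If $\mathrm{RD}\in S$, then $(e,e^*,e)$ is admissible.

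The recursion is well founded. It treats the levels in order, and at each level it treats first the triples and then the rows by rank.

**Lemma 4.6.** *The good rows are the rows of an $S$-table.*

*Proof.* Let $Q$ consist of those triples of good rows which are good, or are admissible and have one of the forms $(o,a,a)$ with $o$ marked, $(a,a,a)$ or $(a,a^*,a)$. Conditions (T1), (T2), EM, PM and RD follow from (G1)–(G3). If $\mathrm W\notin S$, then $Q$ is the set of all admissible triples of good rows, so CP and AS hold when required.

It remains to check W when $\mathrm W\in S$. For the three special forms take $x=a$, using $(a,a,a)\in Q$. For a good triple $(a,b,c)$ with $k=0$, again take $x=a$. For $k>0$, take $x=c_1$; the shifted sequence shows that $(a,b,c_1)$ is good. ∎

A row $a$ of level $k$ *represents* a point $\alpha$ of an $S$-model if $a$ and $a^*$ contain exactly the members of $\Lambda_k$ true at $\alpha$ and $\alpha^*$, respectively, and moreover $\alpha\in O$ if $a$ is marked and $\alpha^*\in O$ if $a^*$ is marked. At each level, every point has a plain representative, and every point of $O$ has a marked one.

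**Lemma 4.7.** *Every row representing a point of an $S$-model is good.*

*Proof.* If a triple of rows represents a triple in $R$, so does every member of its orbit. For such triples, (C1) implies (C2). We argue by induction along Definition 4.5.

**Triples, when $\mathrm W\in S$.** Let $(a,b,c)$ represent $(\alpha,\beta,\gamma)\in R$, where $a$ has level $k$ and $b,c$ are plain of level at least $k-1$. Assume that $a$ is plain or that $b,c$ have level exactly $k-1$. We claim that the triple is good.

For $k=0$ this is immediate. Otherwise, W gives $\gamma_0=\gamma,\gamma_1,\dots$ with $R\alpha\beta\gamma_i$ and $R\gamma_{i+1}\beta\gamma_i$. For $i\ge1$, let $c_i$ be the plain representative of $\gamma_i$ of level $k-1$. These rows and the triples $(c_{i+1},b,c_i)$ are good by induction. If $a$ is marked, then $\beta\le\gamma_i$, and so $b\le c_i$. Thus each $(a,b,c_i)$ is compatible.

**Rows.** Let $a$ be a representative of level $k$, and let $e\in\{a,a^*\}$ represent $\eta$.

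(G1) Choose $\beta,\gamma$ witnessing $\eta\not\models A\to B$, and take their plain representatives $b,c$ of level $k-1$. All members of the orbit of $(e,b,c)$ satisfy (C1). If a member begins with a marked row, its other two rows are plain of the same level, so (C3) follows from the corresponding inequality in the model. Hence $(e,b,c)$ is admissible. It is good by definition if $\mathrm W\notin S$, and by the claim otherwise.

(G2) Choose $\omega\in O$ with $R\omega\eta\eta$, and let $o_j$ be its marked representative of level $j$. The orbit of $(o_j,e,e)$ consists of triples of the forms
$$(o_j,f,f),\qquad(f,o_j,f),\qquad(f,f^*,o_j^*),\qquad\text{with }f\in\{a,a^*\}.$$
For $j\in\{k-1,k\}$, only (C3) can fail. It can fail only for the last two forms with $f$ marked, where it says $o_j\le f$.

If $a$ is plain, take $o=o_k$. Otherwise let $f$ be the marked member of $\{a,a^*\}$, and let $\xi$ be the corresponding member of $\{\eta,\eta^*\}$. If $o_k\le f$, take $o=o_k$, which equals $f$ or has smaller rank.

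If $o_k\not\le f$, then $k>0$, since level $0$ has only one marked row. Also $\omega\not\le\xi$, so neither $R\xi\omega\xi$ nor $R\xi\xi^*\omega^*$ holds. The two problematic triples therefore do not occur in the orbit, and we take $o=o_{k-1}$. In every case, a row $o$ of smaller rank is good by induction.

(G3) The EM condition follows from its postulate. The orbits of $(e,e,e)$ and $(e,e^*,e)$ contain only triples $(f,f,f)$, $(f,f^*,f^*)$ and $(f,f^*,f)$ with $f\in\{a,a^*\}$. Condition (C3) is trivial for the first two. For the third, with $f$ marked, the represented triple gives $\xi^*\le\xi$, and hence $f^*\le f$. ∎

**Theorem 4.8.** *If $S$ satisfies $(\dagger)$, then $\mathbf B[S]$ is in PSPACE.*

*Proof.* By Lemmas 4.3, 4.6 and 4.7, $\varphi\notin\mathbf B[S]$ iff some good marked row of level $d$ omits $\varphi$. Evaluate Definition 4.5 recursively. Rows have $O(n)$ bits, and the recursion has depth $O(n^2)$. Quantifiers over rows are handled by enumeration.

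An infinite sequence $c_1,c_2,\dots$ exists iff a cycle is reachable in a graph on $2^{O(n)}$ rows, whose vertices and edges are tested by recursive calls. Savitch's procedure [21] decides this in polynomial space, apart from those calls. The total space is therefore polynomial. ∎

## 5 Lower bounds: polynomial space

We reduce from the truth of quantified Boolean formulas. Since PSPACE is closed under complement, it suffices to map the true ones exactly to non-theorems.

### 5.1 Reductio, pseudo-modus ponens and contraction

**Theorem 5.1.** *If $S$ contains RD, PM or W, but not AS, then $\mathbf B[S]$ is PSPACE-hard.*

*Proof.* Consider $\forall x_1\exists y_1\cdots\forall x_m\exists y_m\,M$, with $M$ built using $\neg,\land,\lor$. A *$j$-assignment* gives values to $x_1,y_1,\dots,x_j,y_j$. It is *winning* if it makes the remaining quantified formula true.

Take new variables $g,u_j^0,u_j^1$. Write $x_j^1=x_j$ and $x_j^0=\neg x_j$, and put
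$$\Box A=g\to A,\qquad\Diamond A=\neg\Box\neg A,\qquad A\supset B=\neg A\lor B.$$
For $v\in\{0,1\}$, define
$$\begin{aligned}
C_j&=g\land\textstyle\bigwedge_{z\in\{x_1,y_1,\dots,x_j,y_j\}}\big((z\land\Box z)\lor(\neg z\land\Box\neg z)\big),\\
\Phi_m^v&=C_m\land M,\\
Z_j^v&=C_{j-1}\land u_j^v\land x_j^v\land\Box\big(u_j^{1-v}\supset(u_j^v\land\Phi_j^v)\big),\\
\Phi_{j-1}^v&=C_{j-1}\land\Box(C_{j-1}\land\Diamond Z_j^v).
\end{aligned}$$
The formula $\varphi=\Phi_0^0\to\neg\Phi_0^1$ has polynomial size. It is refuted iff some point $a$ has $a\models\Phi_0^0$ and $a^*\models\Phi_0^1$. The two values of $x_j$ will arise from the two orders in which the diamonds at $a$ and $a^*$ can be used.

**From a countermodel to a true formula.** Every $S$-model has the following properties.

(a) If $a^*\models A$ and $a\models A\supset B$, then $a\models B$.

(b) If $a\models\Diamond A$, there is $d\models A$ such that $a^*\models\Box B$ implies $d^*\models B$ for all $B$. Indeed, take $Ra^*bc$ with $b\models g$ and $c\not\models\neg A$, and put $d=c^*$.

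(c) If $g$ is true at $a$ and $a^*$, then $a\models\Box A$ implies $a\models A$. This follows from $Raaa$ or $Raa^*a$.

(d) If $C_j$ is true at $a$ and $a^*$, there is a unique $j$-assignment such that $l\land\Box l$ is true at both points for each of its literals $l$. The reason is that $z$ cannot hold at one of the two points while $\neg z$ holds at the other.

We say that $a$ *stores* this assignment. If $d$ is obtained from $a$ by (b), and $C_j$ holds at $d$ and $d^*$, then $d$ stores the same $j$-assignment.

Write $a^0=a$ and $a^1=a^*$. We show by downward induction that, if $a^0\models\Phi_j^0$ and $a^1\models\Phi_j^1$, then the stored $j$-assignment is winning. For $j=m$, the variables of $M$ have the same values at $a$ and $a^*$, so $M$ is evaluated classically.

Suppose the hypothesis holds at $a$ for $j-1$, with stored assignment $\sigma$. Fix $v$, and put $w=1-v$. By (c), $a^w\models\Diamond Z_j^w$. Two applications of (b) give points $d,e$ with
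$$d^w\models Z_j^w,\quad d^v\models C_{j-1}\land\Diamond Z_j^v,\qquad e^v\models Z_j^v,\quad e^w\models u_j^v\supset(u_j^w\land\Phi_j^w).$$
By (a), $e^w\models u_j^w\land\Phi_j^w$. Then (c) and (a) give $e^v\models\Phi_j^v$. By (d), $e$ stores an extension of $\sigma$ with $x_j=v$, which is winning by induction. As $v$ was arbitrary, $\sigma$ is winning.

**From a true formula to a countermodel.** For each winning $(j-1)$-assignment $\sigma$ and each $v$, choose a winning extension $\sigma_v$ with $x_j=v$. Starting at the empty assignment, form a Kripke model with edges $\sigma\to\sigma_v'\to\sigma_v$, where $\sigma'_v$ is a new node, and add all loops.

Make $g$ true everywhere. The other true variables are:

- at $\sigma_v$: those made true by $\sigma_v$, together with $u_j^0$ and $u_j^1$;
- at $\sigma_v'$: those made true by $\sigma$, together with $u_j^{1-v}$, and also $x_j$ if $v=0$.

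Add a point $o$, and put $O=\{o\}$. Let $^*$ be the identity and $\le$ equality. Put $Rabc$ iff $b=c$ and either $a=o$ or there is an edge from $a$ to $b$. All postulates other than AS hold; for W and CS take $x=b$. At the nodes, $\neg$ is classical and $\Box$ is the Kripke box.

We show by downward induction that each chosen $j$-assignment satisfies $\Phi_j^0$ and $\Phi_j^1$. This is clear for $j=m$. For the step, $C_{j-1}$ holds at $\sigma$, $\sigma_v'$ and $\sigma_v$. The only node seen by $\sigma_v$ that satisfies $u_j^{1-v}$ is $\sigma_v$. The only node seen by $\sigma_v'$ that satisfies $u_j^v$ is also $\sigma_v$. Hence $\sigma_v\models Z_j^v$ and $\sigma_v'\models Z_j^{1-v}$.

Each of $\sigma,\sigma_0',\sigma_1'$ sees $\sigma'_{1-v}$ or $\sigma_v$, so each satisfies $\Diamond Z_j^v$. Thus $\sigma\models\Phi_{j-1}^v$. The case $j=0$ shows that the model refutes $\varphi$. ∎

### 5.2 Assertion

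**Theorem 5.2.** *Every set of formulas $L$ with $\mathbf B[\mathrm{AS}]\subseteq L\subseteq\mathbf R$ is PSPACE-hard.*

*Proof.* Consider $Q_1z_1\cdots Q_mz_m\,M$. Call $\sigma\in\{0,1\}^j$ winning if it makes the remaining quantified formula true. Take variables $g,r,q_i,p_i^0,p_i^1$, and put
$$\ell_i^v=p_i^v\land(p_i^{1-v}\to r),\qquad C_j=g\land\textstyle\bigwedge_{i\le j}(\ell_i^0\lor\ell_i^1).$$
Let $G_m$ be the negation normal form of $\neg M$, with $z_i,\neg z_i$ replaced by $p_i^1,p_i^0$. Put $E_j^v=C_{j-1}\land\ell_j^v\to q_j\lor r$. Let $E_j$ be $E_j^0\lor E_j^1$ if $Q_j=\forall$, and $E_j^0\land E_j^1$ if $Q_j=\exists$. Finally, put
$$G_{j-1}=\Big(\big(g\to g\land(G_j\to q_j)\big)\land\textstyle\bigwedge_{i<j,\,v}(\ell_i^v\to\ell_i^v)\Big)\to E_j.$$
The formula $\varphi=g\to G_0$ is negation-free and has polynomial size.

Suppose $\varphi\notin L$, and take an $\{\mathrm{AS}\}$-model refuting it. Say that a point *stores* $\sigma\in\{0,1\}^j$ if it satisfies $g$ and all $\ell_i^{\sigma_i}$. We show by downward induction that, if such a point falsifies $G_j$, then $\sigma$ is winning. For $j=m$ this follows from the monotonicity of $G_m$.

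Let $a$ store $\sigma\in\{0,1\}^{j-1}$, and let $Rabc$ witness $a\not\models G_{j-1}$. Since $Rbac$, the point $c$ stores $\sigma$ and satisfies $G_j\to q_j$. It falsifies $E_j^v$ for both $v$ if $Q_j=\forall$, and for some $v$ otherwise.

For such a $v$, take a witness $Rcb'c'$. As $c'$ falsifies $q_j$ and $r$, the point $b'$ falsifies $G_j$ and every $p_i^{1-\sigma_i}$ with $i<j$. Since $b'\models C_{j-1}\land\ell_j^v$, it stores $\sigma v$. So $\sigma v$ is winning, and it follows that $\sigma$ is winning. The case $j=0$ shows that the quantified formula is true.

Conversely, consider the intuitionistic Kripke model on $\{0,1\}^{\le m}$, ordered by extension. Make $g$ true everywhere and $r$ nowhere. Make $p_i^v$ true at the strings whose $i$th bit is $v$. For $j=m,\dots,1$, give $q_j$ the truth set of $G_j$; this is possible because $G_j$ contains $q_i$ only for $i>j$.

Then $G_{j-1}$ is equivalent to $E_j$ throughout the model, and each string stores itself. By downward induction, every winning $\sigma\in\{0,1\}^j$ falsifies $G_j$, the witnesses being its winning children. If the quantified formula is true, $\varphi$ therefore fails at the root. By Theorem 2.4(a), $\varphi\notin L$. ∎

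## 6 Lower bounds: exponential time

### 6.1 Dense sets of edges

Boolean formulas $V(x)$ and $E(x,y)$, where $x,y$ are strings of $m$ bits, describe a directed graph. Its vertices are the strings satisfying $V$, and its edges are the pairs of vertices satisfying $E$.

**Definition 6.1.** A set $D$ of edges is *dense* if for every $(s,t)\in D$ there is $u$ with $(s,u),(u,t)\in D$. It is *weakly dense* if for every $(s,t)\in D$ the graph has paths $s\to u\to t$ and $s\to u'\to t$ with $(s,u),(u',t)\in D$.

**Lemma 6.2.** *Let $\mathcal X\in\mathrm{EXPTIME}$. From a word $\mathsf w$ one can compute in polynomial time a formula $V$, a CNF $E$, and an edge $(s_0,t_0)$ of their graph, such that the following are equivalent:*

*(i) $\mathsf w\in\mathcal X$;*

*(ii) $(s_0,t_0)$ belongs to a dense set of edges;*

*(iii) $(s_0,t_0)$ belongs to a weakly dense set of edges.*

*Proof.* Since EXPTIME equals alternating polynomial space [4], take an alternating polynomial-space machine for $\mathcal X$. We may assume that every non-halting configuration has an ordered pair of successors. We may also assume that all computations on $\mathsf w$ halt in fewer than $H$ steps, where $H$ has polynomially many bits. Let $x_0$ be the initial configuration.

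Let $N(x,y,z)$ hold in the following cases:

- $x$ is universal and $(y,z)$ is its pair of successors;
- $x$ is existential and $y=z$ is a successor of $x$;
- $x$ is accepting and $y=z=x$.

Let $A_0$ contain all configurations, and put $A_{i+1}=\{x:N(x,y,z)\text{ for some }y,z\in A_i\}$. Then $\mathsf w\in\mathcal X$ iff $x_0\in A_H$. Inspection of the three cases also gives
$$N(x,y,z),\quad N(x,y',z'),\quad y,z'\in A_i\quad\Longrightarrow\quad x\in A_{i+1}.\tag{1}$$

**The graph.** A *name* is a triple $k=(i,y,z)$, where $0\le i\le H+2$ and $y,z$ are configurations. We call $|k|=i$ its *clock*, $y$ its left configuration and $z$ its right configuration.

For names $l,r$ with different clocks, the *task* of $(l,r)$ is a pair $(i,x)$ with $i=\min(|l|,|r|)$. If $|l|<|r|$, then $x$ is the right configuration of $l$. Otherwise $x$ is the left configuration of $r$.

An *ordinary vertex* is a triple $(l,k,r)$ of names such that $(l,r)$ has a task $(i,x)$ with $i>0$, and $k=(i-1,y,z)$ with $N(x,y,z)$. With $e_j=(H+j,x_0,x_0)$, we add two further vertices
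$$s_0=(e_2,e_1,e_2),\qquad t_0=(e_1,e_0,e_2).$$
In every vertex, the middle name has a smaller clock than both outer names.

There is a *principal edge* from $(l,k,r)$ to $(l',k',r')$ if $k=l'$ or $r=k'$. In that case $|k|\ne|k'|$, and the task of the edge is defined to be that of $(k,k')$. We also put an edge between any two vertices, possibly equal, whose middle clocks are both $0$.

The edge $(s_0,t_0)$ is principal, with task $(H,x_0)$. With clocks written in binary, the vertices are described by a formula of polynomial size. The edge condition is a disjunction of three CNFs of linear size, so distribution gives a CNF of polynomial size.

**Midpoints.** Let $s=(l,k,r)\to t=(l',k',r')$ be principal, with task $(i,x)$ and $i>0$. We claim that the vertices $u$ with $s\to u\to t$ are exactly
$$u=(k,(i-1,y,z),k')\quad\text{with }N(x,y,z).\tag{2}$$
Each of these is a midpoint. The edges $(s,u)$ and $(u,t)$ are then principal, with tasks $(i-1,y)$ and $(i-1,z)$.

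Conversely, let $u=(l'',h,r'')$ be a midpoint. Both its edges are principal, because $|k|,|k'|>0$. Thus $k=l''$ or $r=h$, and also $h=l'$ or $r''=k'$. Three of the four combinations contradict the condition "$k=l'$ or $r=k'$":

- If $r=h=l'$, then $|h|$ exceeds both $|k|$ and $|k'|$, so $k\ne l'$ and $r\ne k'$.
- If $r=h$ and $r''=k'$, then $|k|<|r|<|k'|<|l'|$.
- If $k=l''$ and $h=l'$, then $|k'|<|l'|<|k|<|r|$.

Hence $u=(k,h,k')$. Since $|k'|\le H+1$, the vertex $u$ is ordinary, which proves (2).

**The equivalences.** Assume (i). Let $D$ consist of the principal edges whose task $(i,x)$ has $x\in A_i$, and the loops at vertices with middle clock $0$. Then $(s_0,t_0)\in D$. A principal edge in $D$ with $i>0$ has a suitable midpoint by (2). Every other edge of $D$ has an endpoint with a loop in $D$, and that endpoint serves as midpoint. This proves (ii), which clearly implies (iii).

Finally, let $D$ be weakly dense. We show by induction on $i$ that every principal edge of $D$ with task $(i,x)$ has $x\in A_i$. This is trivial for $i=0$. For $i>0$, apply (2) to the two midpoints $u,u'$, and then use the induction hypothesis and (1). Applied to $(s_0,t_0)$, this shows that (iii) implies (i). ∎

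For the rest of the section, fix such $V,E,s_0,t_0$. Write each clause $\kappa$ of $E$ as $\kappa'(x)\lor\kappa''(y)$, and let $\chi_s$ be the conjunction of literals describing the string $s$. An empty $\kappa'$ or $\kappa''$ is omitted from the formulas below.

### 6.2 Conjunctive syllogism

**Theorem 6.3.** *Every set of formulas $L$ with $\mathbf B[\mathrm{CS}]\subseteq L\subseteq\mathbf R$ is EXPTIME-hard, already on negation-free formulas of degree two.*

*Proof.* For a Boolean formula $A$ on one string, let $\widehat A$ be its negation normal form with each literal "bit $i$ is $v$" replaced by a variable $p_i^v$. Put
$$J=\textstyle\bigvee_i(p_i^0\land p_i^1),\qquad U=\widehat V\land\bigwedge_i(p_i^0\lor p_i^1),$$
$$\Gamma=(U\to U)\land(J\to J)\land\textstyle\bigwedge_\kappa\big(U\land\widehat{\neg\kappa'}\to J\lor\widehat{\kappa''}\big),$$
$$\varphi=\Gamma\to\big(\widehat{\chi_{s_0}}\to J\lor\widehat{\neg\chi_{t_0}}\big).$$
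We show that $\varphi\notin L$ iff condition (ii) of Lemma 6.2 holds.

Suppose $\varphi\notin L$. In some $\{\mathrm{CS}\}$-model there is $a\models\Gamma$, with a triple $Rabc$ witnessing the failure of the consequent. A point satisfying $U$ but not $J$ satisfies exactly one of $p_i^0,p_i^1$ for each $i$, and so codes a vertex.

Since $b\models U$ and $c\not\models J$, the first two conjuncts of $\Gamma$ give $c\models U$ and $b\not\models J$. Thus $b$ codes $s_0$ and $c$ codes $t_0$. Let $D$ be the set of pairs coded by points $y,z$ with $Rayz$. By the remaining conjuncts, these pairs are edges.

Given such $y,z$, the postulate CS supplies $x$ with $Rayx$ and $Raxz$. Then $x\models U$ and $x\not\models J$, so $x$ also codes a vertex. Hence $D$ is dense.

Conversely, let $D$ be dense and contain $(s_0,t_0)$. Let $X$ consist of the vertices and two new elements $\bot,\top$, and put
$$F=D\cup(\{\bot\}\times X)\cup(X\times\{\top\}).$$
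This relation is dense, so $F^k\subseteq F^{k+1}$ for $k\ge1$. Every element of $X$ has an $F$-successor and an $F$-predecessor. On the disjoint union $\mathbb N\cup X$ define, for $i,j\in\mathbb N$ and $x,y\in X$,
$$i\cdot j=\{k:\max(i,j)\le k\le i+j\},\qquad i\cdot x=x\cdot i=F^i[x],\qquad x\cdot y=X.$$
The operation is commutative, has identity $0$, and satisfies $a\in a\cdot a$. It is also associative:

- every bracketing of three numbers gives the interval from their maximum to their sum;
- every bracketing of $i,j,x$ gives $F^{i+j}[x]$, by density;
- every bracketing with at least two factors in $X$ gives $X$.

Make $p_i^v$ true exactly at $\top$ and at the vertices whose $i$th bit is $v$. The antecedents in $\Gamma$ then hold only at vertices and at $\top$. We have $1\cdot s=D[s]\cup\{\top\}$ for each vertex $s$, and $1\cdot\top=\{\top\}$. Therefore $1\models\Gamma$.

As $t_0\in1\cdot s_0$, the consequent of $\varphi$ is false at $1$, so $\varphi$ is false at $0$. By Theorem 2.4(b), $\varphi\notin L$. ∎

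### 6.3 Contraction with contraposition

**Theorem 6.4.** *If $\{\mathrm{W,CP}\}\subseteq S\subseteq\{\mathrm{W,CP,EM,RD,PM}\}$, then $\mathbf B[S]$ is EXPTIME-hard.*

*Proof.* Write $A+B$ for $\neg A\to B$, and $\langle y;u,w\rangle$ for $Ryu^*w$. Then $y\models A+B$ iff $\langle y;u,w\rangle$ always implies $u\models A$ or $w\models B$. The postulate CP says that $\langle y;u,w\rangle$ is symmetric in $u,w$. The postulate W says
$$\langle y;u,w\rangle\ \Longrightarrow\ \exists x\,\big(\langle y;u,x\rangle\ \&\ \langle x;u,w\rangle\big).\tag{3}$$

Write $V,\kappa',\kappa''$ and $\chi_s$ in the same variables $p_1,\dots,p_m$. Take new variables $f_0,f_1,h_0,h_1$, and now put $J=\bigvee_i(p_i\land\neg p_i)$. For $v\in\{0,1\}$, let $P_v$ be the conjunction of
$$h_v\land V\land\textstyle\bigwedge_i(p_i\lor\neg p_i),\tag{4}$$
$$h_v\land(f_v\lor J)\to(f_0+f_1),\tag{5}$$
$$\textstyle\bigwedge_\kappa\Big[\big(\kappa'\lor(f_0+(f_1\lor\kappa''))\big)\land\big(\kappa''\lor((f_0\lor\kappa')+f_1)\big)\Big].\tag{6}$$
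Put
$$\varphi=(f_0+P_1)\land(P_0+f_1)\to\big((f_0\lor J\lor\neg\chi_{s_0})+(f_1\lor J\lor\neg\chi_{t_0})\big).$$
We show that $\varphi\notin\mathbf B[S]$ implies condition (iii) of Lemma 6.2, and that condition (ii) implies $\varphi\notin\mathbf B[S]$.

**From a countermodel to a weakly dense set.** Let $a$ satisfy the antecedent of $\varphi$ and falsify its consequent. Call $x$ a *$v$-point* if $x\models P_v$ and $x\not\models f_v\lor J$. Each $p_i$ then has the same value at $x$ and $x^*$. So Boolean formulas in the $p_i$ are evaluated classically at $x$, and $x$ codes a vertex.

Let $D$ be the set of edges $(s,t)$ coded by a $0$-point $u$ and a $1$-point $w$ with $\langle a;u,w\rangle$. The witnesses to the failure of the consequent satisfy $P_0$ and $P_1$, by the antecedent. Hence $(s_0,t_0)\in D$.

Let $(s,t)\in D$ be coded by $u,w$, and take $x$ from (3) with $y=a$. Since $a\models f_0+P_1$, we have $x\models P_1$. Since $\langle x;u,w\rangle$, we have $x\not\models f_0+f_1$. Now $Rxxx$ by Lemma 2.5, so (4) and (5) show that $x$ is a $1$-point. Let it code $q$.

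By (6) and $\langle x;u,w\rangle$, every clause satisfies both $\kappa'(q)\lor\kappa''(t)$ and $\kappa'(s)\lor\kappa''(q)$. Thus $s\to q\to t$ is a path, and $(s,q)\in D$.

By symmetry, (3) also gives $x'$ with $\langle a;x',w\rangle$ and $\langle x';u,w\rangle$. The same argument shows that $x'$ is a $0$-point coding a midpoint $q'$ with $(q',t)\in D$. So $D$ is weakly dense.

**From a dense set to a countermodel.** Let $D$ be dense and contain $(s_0,t_0)$. Take points $o=o^*$ and $a=a^*$. For each vertex $s$ and each $v\in\{0,1\}$, take a *code point* $(s,v)$ and a distinct *starred point* $(s,v)^*$. Let $\le$ be equality and $O=\{o\}$. Say that $u,w$ *display* $(s,t)$ if $\{u,w\}=\{(s,0),(t,1)\}$. Define $R$ as follows:

- $\langle o;u,w\rangle$ iff $u^*=w$;
- $\langle a;u,w\rangle$ iff $u,w$ display a member of $D$, or neither is a code point;
- $\langle(q,v);u,w\rangle$ holds unless $u,w$ display a pair $(s,t)$ for which $s\to q\to t$ is not a path;
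- $\langle(q,v)^*;u,w\rangle$ always holds.

The postulates EM and CP are immediate. So are PM and RD, which read $\langle y;y^*,y\rangle$ and $\langle y;y,y\rangle$. For (3), there are three cases.

- If $y=o$, take $x=w$.
- If $y=a$ and $u,w$ display $(s,t)\in D$, choose $q$ with $(s,q),(q,t)\in D$. Take $x=(q,v)$, where $v$ is the second coordinate of $w$.
- Otherwise take any starred point as $x$.

We therefore have an $S$-frame. Make $h_v$ true, and $f_v$ false, exactly at the code points $(s,v)$. Make $p_i$ true exactly at those $(s,v)$ and $(s,v)^*$ for which the $i$th bit of $s$ is $1$.

A formula $(f_0\lor A)+(f_1\lor B)$ can fail only through a pair $u=(s,0)$, $w=(t,1)$. Hence (6) holds at all code points. Formula (4) holds at each $(s,v)$, and the antecedent of (5) is false everywhere. So $(s,v)\models P_v$, and $a$ satisfies the antecedent of $\varphi$. The triple $\langle a;(s_0,0),(t_0,1)\rangle$ falsifies its consequent. ∎

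## 7 The classification

The preceding bounds combine into our main result.

**Theorem 7.1 (Trichotomy).** *Let $S\subseteq\{\mathrm{EM,CP,RD,PM,AS,W,CS}\}$.*

1. *If $S\subseteq\{\mathrm{EM,CP}\}$, then $\mathbf B[S]$ is coNP-complete.*
2. *If $S$ contains CS, or both W and CP, or both W and AS, then $\mathbf B[S]$ is EXPTIME-complete.*
3. *In every other case, $\mathbf B[S]$ is PSPACE-complete.*

*Proof.* Item 1 is Theorem 3.4.

In item 2, the upper bound is Theorem 4.4. If $S$ contains CS, or both W and AS, then $\mathbf B[\mathrm{CS}]\subseteq\mathbf B[S]\subseteq\mathbf R$ by Lemma 2.5, and Theorem 6.3 applies. Otherwise $S$ contains W and CP but neither CS nor AS, and Theorem 6.4 applies.

In item 3, condition $(\dagger)$ holds, so Theorem 4.8 gives the upper bound. The set $S$ contains one of RD, PM, W and AS. Hardness follows from Theorem 5.2 if $\mathrm{AS}\in S$, and from Theorem 5.1 otherwise. ∎

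**Corollary 7.2.** *The logics $\mathbf B$ and $\mathbf{DW}$ are coNP-complete. The logics $\mathbf{DJ}$, $\mathbf{DK}$ and $\mathbf{DL}$ are EXPTIME-complete, and so have no polynomial-time decision procedure.*

## 8 Related works

**(1)** Finite model arguments for weak relevant logics appear in Fine [6] and in Routley et al. [20]. Brady [2] re-examined the latter and gave semantic decision procedures, both with and without filtration. Theorem 4.4 combines a filtration of this kind with Pratt's elimination method [15], and we claim no new idea for it. Deleting unsupported rows from non-deterministic truth-tables [1] is the form of elimination used by Grätz [7] for modal logics and by Leme, Coniglio and Lopes [12] for intuitionistic logic. Our tables must also keep track of triples of rows.

**(2)** The closest earlier complexity result is Viganò's space bound for $\mathbf B^+$ [28]. Knudstorp's translation of $\mathbf B^+$ into the modal logic of a binary diamond [10] gives another route to a PSPACE bound. Theorem 3.4 lowers the class to coNP and also covers negation, contraposition and excluded middle. The product count in Lemma 3.2 resembles the one behind the quadratic algorithm for intersection type subtyping [5], where there is neither disjunction nor negation. The coNP lower bound is the familiar one for distributive lattices [8].

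**(3)** Shkatov and Van Alten [23] proved that the quasi-equational theory of bounded residuated distributive lattice-ordered groupoids is EXPTIME-complete. That problem allows global assumptions. The lower bounds in Section 6 concern theoremhood alone, and Theorem 3.4 shows that the added axioms are responsible for them. Among stronger systems, Urquhart [27] showed that the implication-conjunction fragment of **R** has no primitive recursive decision procedure, and Schmitz [22] showed that its implicational fragment is 2-EXPTIME-complete.

**(4)** Encoding quantified Boolean formulas by trees of assignments goes back to Ladner [11]. The auxiliary variables $q_j$ in Theorem 5.2 follow the reductions for intuitionistic logic by Statman [24] and Švejdar [25]. Without weakening, assignments must be carried from point to point explicitly, and the formulas $\ell_i^v$ serve this purpose.

## 9 Concluding remarks

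Theorem 7.1 identifies which of the seven axioms make a weak relevant logic expensive. Conjunctive syllogism alone raises the complexity from coNP to EXPTIME. Contraposition leaves the complexity class of **B** unchanged, but raises that of $\mathbf B[\mathrm W]$ from PSPACE to EXPTIME.

The classification concerns theoremhood in the language $\neg,\land,\lor,\to$, with the rules of Definition 2.1. It does not cover fusion [16], additional rules, or the disjunctive forms of the rules used in simplified semantics [14]. The proof of Theorem 4.4 suggests a broader question: whether the same three classes suffice for all extensions of **B** determined by finitely many postulates with at most one atomic premise.

## References

[1] A. Avron and I. Lev. Non-deterministic multiple-valued structures. *J. Logic Comput.* 15, 2005.

[2] R. Brady. Semantic decision procedures for some relevant logics. *Australasian J. Logic* 1, 2003.

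[3] R. Brady. *Universal Logic*. CSLI, 2006.

[4] A. Chandra, D. Kozen and L. Stockmeyer. Alternation. *J. ACM* 28, 1981.

[5] A. Dudenhefner, M. Martens and J. Rehof. The algebraic intersection type unification problem. *Log. Methods Comput. Sci.* 13, 2017.

[6] K. Fine. Models for entailment. *J. Philos. Logic* 3, 1974.

[7] L. Grätz. Truth tables for modal logics T and S4, by using three-valued non-deterministic level semantics. *J. Logic Comput.* 32, 2022.

[8] H. Hunt, D. Rosenkrantz and P. Bloniarz. On the computational complexity of algebra on lattices. *SIAM J. Comput.* 16, 1987.

[9] S. B. Knudstorp. Undecidability in relevant logic. arXiv:2605.29880, 2026.

[10] S. B. Knudstorp. Possibly relevant translations. arXiv:2606.31883, 2026.

[11] R. Ladner. The computational complexity of provability in systems of modal propositional logic. *SIAM J. Comput.* 6, 1977.

[12] R. Leme, M. Coniglio and B. Lopes. A new decision method for intuitionistic logic by 3-valued non-deterministic truth-tables. arXiv:2308.13664.

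[13] R. Meyer. On conserving positive logics. *Notre Dame J. Formal Logic* 14, 1973.

[14] G. Priest and R. Sylvan. Simplified semantics for basic relevant logics. *J. Philos. Logic* 21, 1992.

[15] V. Pratt. Models of program logics. *Proc. FOCS*, 1979.

[16] G. Restall. *An Introduction to Substructural Logics*. Routledge, 2000.

[17] R. Routley. Ultralogic as universal? *Relevance Logic Newsletter* 2, 1977.

[18] R. Routley and R. Meyer. The semantics of entailment III. *J. Philos. Logic* 1, 1972.

[19] R. Routley and R. Meyer. The semantics of entailment. In *Truth, Syntax and Modality*, North-Holland, 1973.

[20] R. Routley, V. Plumwood, R. Meyer and R. Brady. *Relevant Logics and Their Rivals 1*. Ridgeview, 1982.

[21] W. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. System Sci.* 4, 1970.

[22] S. Schmitz. Implicational relevance logic is 2-EXPTIME-complete. *J. Symbolic Logic* 81, 2016.

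[23] D. Shkatov and C. J. Van Alten. Complexity of the universal theory of bounded residuated distributive lattice-ordered groupoids. arXiv:1910.05556, 2019.

[24] R. Statman. Intuitionistic propositional logic is polynomial-space complete. *Theoret. Comput. Sci.* 9, 1979.

[25] V. Švejdar. On the polynomial-space completeness of intuitionistic propositional logic. *Arch. Math. Logic* 42, 2003.

[26] A. Urquhart. The undecidability of entailment and relevant implication. *J. Symbolic Logic* 49, 1984.

[27] A. Urquhart. The complexity of decision procedures in relevance logic II. *J. Symbolic Logic* 64, 1999.

[28] L. Viganò. An O(n log n)-space decision procedure for the relevance logic B⁺. *Studia Logica* 66, 2000.
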